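\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathbb D}
\newcommand{\T}{\mathbb T}
\newcommand{\B}{\mathbb B}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\dist}{\operatorname{dist}}

\title{The quaternionic corona theorem from one subharmonic function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of the corona theorem of Colombo, Pozzi, Sabadini and Wick for slice hyperholomorphic functions. A pointwise computation shows that one explicit function is subharmonic. The Hahn--Banach theorem turns its mean value inequality into a bounded solution of the B\'ezout equation. We assume no scalar or matrix corona theorem, solve no $\bar\partial$-equation, and use no Carleson measures. The bound is independent of the number of generators and has the best known order, $\delta^{-3}\log(1/\delta)$, with a smaller constant.
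\end{abstract}

\maketitle

\section{Introduction}

Let $\D$ be the unit disc and $\B$ the unit ball of the quaternions $\mathbb H$. The slice hyperholomorphic functions on $\B$ are the convergent series $f(q)=\sum_{\nu\ge0}q^\nu c_\nu$ with $c_\nu\in\mathbb H$. Their product $*$ is the Cauchy product of the series. Equivalently, $(f*g)(q)=f(q)\,g(f(q)^{-1}qf(q))$, read as $0$ where $f(q)=0$; see \cite{GStS}. For $F$ holomorphic on $\D$, write $\hat F(z)=\overline{F(\bar z)}$.

We prove the two main theorems of \cite{CPSW} in the following form. In both, $0<\delta<1$.

\begin{thm}\label{t:disc}
Let $F_1,\dots,F_n,G_1,\dots,G_n$ be holomorphic on $\D$, with $\sum_j(|F_j|^2+|G_j|^2)\le1$ and
\begin{equation}\label{e:minors}
\delta^2\le\sum_{r,j}|F_j\hat F_r+G_r\hat G_j|^2
+\sum_{r<j}|\hat G_rF_j-\hat G_jF_r|^2
+\sum_{r<j}|\hat F_rG_j-\hat F_jG_r|^2\le1 .
\end{equation}
Then there are $H_j,K_j\in H^\infty(\D)$, of norm at most $\dfrac2\delta+\dfrac{4e}{\delta^2}\log\dfrac1\delta$, such that
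\begin{equation}\label{e:system}
\sum_j(F_jH_j-G_j\hat K_j)=1,\qquad \sum_j(F_jK_j+G_j\hat H_j)=0 .
\end{equation}
\end{thm}

\begin{thm}\label{t:quat}
Let $f_1,\dots,f_n$ be slice hyperholomorphic, with $\delta^2\le\sum_j|f_j|^2\le1$ on $\B$. Then there are slice hyperholomorphic $g_1,\dots,g_n$ such that, on $\B$,
\[
\sum_jf_j*g_j=1,\qquad
\Big(\sum_j|g_j|^2\Big)^{1/2}\le\sqrt2\,\Big(\frac2\delta+\frac{8e}{\delta^3}\log\frac1\delta\Big).
\]
\end{thm}

\subsection*{Previous results}
The complex corona theorem is due to Carleson \cite{C}, and its standard proof to Wolff \cite[Ch.~VIII]{G}. Gentili, Sarfatti and Struppa \cite{GSS} solved the quaternionic B\'ezout equation without bounds. Colombo, Pozzi, Sabadini and Wick \cite[Theorems 1.1 and 1.2]{CPSW} proved the two theorems above with each solution bounded by a constant times
\[
C(\delta,n)=\Big(\frac1{\delta^2}+\frac n{\delta^4}\Big)\Big(1+\frac n{\delta^4}+\frac{n^2}{\delta^8}\Big).
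\]
They correct smooth solutions by solving four families of $\bar\partial$-equations with Wolff's estimates.

The simplest proofs we know of are the later ones by Lin, Lu and Zu \cite{LLZ} and by the original authors \cite{CPSW2}. Both write $*$ as a product of $2\times2$ matrices and then quote the Fuhrmann--Vasyunin matrix corona theorem. Using the version of that theorem due to Treil and Wick \cite{TW}, Lin, Lu and Zu allow countably many generators and obtain the best previous bound in Theorem~\ref{t:quat}. For $\delta\le e^{-1/2}$ it is
\[
\sqrt2\,\Big(\frac1\delta+\frac{c_0}{\delta^3}\log\frac1\delta\Big),\qquad
c_0=4\big(\sqrt{1+e^2}+\sqrt e+\sqrt2\,e\big)\approx33.6 .
\]
All the analysis in these proofs lies in the quoted theorem. Its proof in \cite{TW} dualizes a $\bar\partial$-problem, applies Green's formula, and estimates the resulting area integrals by Carleson-type embedding theorems. The related results of Xu, Yang and Yuan \cite{XYY} on ideals similarly rest on a scalar ideal theorem of Treil.

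\subsection*{What is new}
We replace that analysis by one pointwise inequality, Lemma~\ref{l:key}, and the subharmonic function \eqref{e:U} built from it. Beyond calculus and linear algebra, we use only the Hahn--Banach theorem, $(L^1)^*=L^\infty$, Montel's theorem, and basic properties of subharmonic functions and Poisson integrals. There are no area integrals or embedding theorems, no factorization in $H^1$, and no Toeplitz corona theorem. Sections~\ref{s:point}--\ref{s:end} contain the whole proof.

Nothing is lost in the estimates. Both of our bounds are smaller than $C(\delta,n)$ for all $\delta$ and $n$ (see Section~\ref{s:rem}), and the constant $c_0$ is replaced by $8e\approx21.7$.

\subsection*{Borrowed ideas}
Combining duality with a second derivative is Wolff's idea. Exponentials of bounded subharmonic functions were used as weights by Uchiyama \cite{U}. The use of minors goes back to Fuhrmann \cite{F}, and the logarithm of the Gram determinant is used in \cite{T,TW}. Lemma~\ref{l:kato} is a standard inequality of Kato type; Berndtsson \cite{B} used such inequalities for sup-norm estimates of $\bar\partial$. Closest in spirit are the papers of Berndtsson and Ransford \cite{BR} and S\l odkowski \cite{S}, which approach the scalar corona theorem through analytic multifunctions and polynomial hulls. Our Hahn--Banach step is a relative of the duality behind the hull theorem of Alexander--Wermer \cite{AW} and S\l odkowski. The algebra in Section~\ref{s:end} is known, and we reprove it. The reduction to \eqref{e:system} is from \cite{GSS,CPSW}, the reading of \eqref{e:minors} as a Gram determinant is in \cite{LLZ,CPSW2}, and \eqref{e:sphere} is in \cite[Section 3]{LLZ}.

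\section{A pointwise inequality}\label{s:point}

Write $\Delta=\partial\bar\partial$, a quarter of the usual Laplacian. Let $E$ be a finite-dimensional complex Hilbert space, with inner product linear in the first variable. The exterior power $\Lambda^dE$ is again such a space, with
\[
\ip{x_1\wedge\dots\wedge x_d}{y_1\wedge\dots\wedge y_d}=\det\big(\ip{x_i}{y_j}\big).
\]
For $E=\C^N$, the coordinates of $x_1\wedge\dots\wedge x_d$ in the standard orthonormal basis are the $d\times d$ minors of the matrix with rows $x_i$. Recall that
\[
|x_1\wedge\dots\wedge x_d\wedge y|=|x_1\wedge\dots\wedge x_d|\,\dist\big(y,\operatorname{span}(x_1,\dots,x_d)\big).
\]

Let $\omega$ and $v$ be holomorphic $E$-valued functions on a plane domain, with $\omega$ zero-free. The quotient rule gives
\begin{equation}\label{e:dbar}
\bar\partial\,\frac{\ip v\omega}{|\omega|^2}
=\frac{|\omega|^2\ip v{\omega'}-\ip\omega{\omega'}\ip v\omega}{|\omega|^4}
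=\frac{\ip{\omega\wedge v}{\omega\wedge\omega'}}{|\omega|^4}.
\end{equation}
The case $v=\omega'$ reads
\begin{equation}\label{e:curv}
\Delta\log|\omega|^2=\frac{|\omega\wedge\omega'|^2}{|\omega|^4}\ge0 .
\end{equation}

\begin{lem}\label{l:kato}
Let $h$ be holomorphic and $E$-valued, and let $\varphi$ be smooth and real. Where $h\ne0$,
\[
\Delta\big(e^\varphi|h|\big)\ge e^\varphi\Big(|h|\,\Delta\varphi+\frac{|k|^2}{4|h|}\Big),
\qquad k:=h'+2(\partial\varphi)h .
\]
\end{lem}

\begin{proof}
Put $\ell=\varphi+\log|h|$. Since $h\wedge h'=h\wedge k$, differentiation and \eqref{e:curv} give
\[
\partial\ell=\frac{\ip kh}{2|h|^2},\qquad
\Delta\ell=\Delta\varphi+\frac{|h\wedge k|^2}{2|h|^4}.
\]
Now use $\Delta e^\ell=e^\ell(\Delta\ell+|\partial\ell|^2)$ and $|h\wedge k|^2+|\ip kh|^2=|h|^2|k|^2$.
\end{proof}

\begin{lem}\label{l:key}
With $\omega$ and $v$ as above, put
\[
u=\log|\omega|^2,\qquad a=\frac{\ip v\omega}{|\omega|^2},\qquad V=\frac{|v-a\omega|}{|\omega|}.
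\]
Then, where $V\ne0$,
\[
\Delta(\re a+V)\ge-2V\Delta u .
\]
\end{lem}

\begin{proof}
Let $h=\omega\wedge v$, a holomorphic function with values in $\Lambda^2E$, and let $k=h'-2(\partial u)h$. Then $V=e^{-u}|h|$, so Lemma~\ref{l:kato} with $\varphi=-u$ gives
\[
\Delta V\ge e^{-u}\frac{|k|^2}{4|h|}-V\Delta u .
\]
By \eqref{e:dbar}, $\bar\partial a=e^{-2u}\ip h{\omega\wedge\omega'}$. Since $\omega\wedge\omega'$ is holomorphic, applying $\partial$ produces the same vector $k$:
\[
\Delta a=e^{-2u}\ip k{\omega\wedge\omega'}.
\]
By \eqref{e:curv}, $|\omega\wedge\omega'|=e^u\sqrt{\Delta u}$. The Cauchy--Schwarz and arithmetic--geometric mean inequalities give
\[
|\Delta a|\le e^{-u}|k|\sqrt{\Delta u}\le e^{-u}\frac{|k|^2}{4|h|}+V\Delta u .
\]
Hence $\Delta(\re a+V)\ge\Delta V-|\Delta a|\ge-2V\Delta u$.
\end{proof}

\section{Solving two linear equations}\label{s:two}

For $x,y\in\C^N$, write $x\cdot y=\sum_i x_iy_i$. Let $m$ be normalized arc length on the unit circle $\T$.

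\begin{prop}\label{p:two}
Let $0<\sigma<1$ and $\lambda>0$. Let $A,B:\D\to\C^N$ be holomorphic, with
\[
\sigma\le|A\wedge B|\le1,\qquad |B|\le\lambda\,|A\wedge B| .
\]
Then there is a holomorphic $X:\D\to\C^N$ with
\[
A\cdot X=1,\qquad B\cdot X=0,\qquad |X|\le\lambda\Big(2+\frac{4e}\sigma\log\frac1\sigma\Big).
\]
\end{prop}

\begin{proof}
We may assume that the hypotheses hold on a disc of radius greater than $1$. For the general case, solve the problem for $A(\rho z)$ and $B(\rho z)$, let $\rho\uparrow1$, and use Montel's theorem. Put
\[
\omega=A\wedge B,\qquad u=\log|\omega|^2,\qquad L=2\log\frac1\sigma,\qquad c=\frac{2\lambda L}\sigma,\qquad R=\lambda+ce .
\]
Then $-L\le u\le0$, and the bound to be proved is $|X|\le\lambda+R$.

Any $\C^N$-valued function $w$ has a unique pointwise decomposition
\[
w=aA+bB+\xi,\qquad \xi\perp A,\quad\xi\perp B,
\]
in which the scalars $a,b$ and the vector $\xi$ depend linearly on $w$. Let $v=w\wedge B$. Then $v=a\omega+\xi\wedge B$, and the two terms are orthogonal. Therefore
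\begin{equation}\label{e:aV}
a=\frac{\ip v\omega}{|\omega|^2},\qquad
|a|\le\frac{|w||B|}{|\omega|}\le\lambda|w|,\qquad
V:=\frac{|v-a\omega|}{|\omega|}=\frac{|\xi||B|}{|\omega|}\le\lambda|\xi| .
\end{equation}

\emph{Step 1: the subharmonic function.}
Let $w$ be a $\C^N$-valued polynomial in $z$. The function $\eta=A\wedge B\wedge w$ is holomorphic, and $|\eta|=|\omega||\xi|$. So $W=e^{1+u/L}|\eta|$ satisfies $\sigma|\xi|\le W\le e|\xi|$. We claim that the continuous function
\begin{equation}\label{e:U}
U=\re a+V+cW
\end{equation}
is subharmonic.

Where $\eta\ne0$, we also have $V\ne0$, and Lemma~\ref{l:kato} with $\varphi=1+u/L$ gives
\[
c\,\Delta W\ge\frac cL\,W\Delta u\ge2\lambda|\xi|\,\Delta u\ge2V\Delta u .
\]
Adding the inequality of Lemma~\ref{l:key}, applied in $E=\Lambda^2\C^N$, we get $\Delta U\ge0$ there. If $\eta\not\equiv0$, its zeros are isolated, and isolated points are removable for continuous subharmonic functions. If $\eta\equiv0$, then $v=a\omega$, so $a$ is holomorphic and $U=\re a$ is harmonic. This proves the claim.

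Now $U\le\re a+R|\xi|$, and $U(0)=0$ if $w(0)=0$. The mean value inequality therefore gives
\begin{equation}\label{e:P}
P(w):=\int_\T\big(\re a+R|\xi|\big)\,dm\ge0
\qquad\text{for every polynomial $w$ with $w(0)=0$.}
\end{equation}

\emph{Step 2: Hahn--Banach.}
The integral in \eqref{e:P} defines a sublinear functional $P$ on the real vector space $L^1(\T;\C^N)$, and $P(w)\le(\lambda+R)\|w\|_1$ by \eqref{e:aV}. By \eqref{e:P}, the zero functional on the polynomials vanishing at $0$ is dominated by $P$. Extend it to a real-linear functional on $L^1(\T;\C^N)$ dominated by $P$. The extension has norm at most $\lambda+R$, so it is represented by some $X\in L^\infty(\T;\C^N)$ with $|X|\le\lambda+R$. Thus
\begin{equation}\label{e:HB}
\re\int_\T w\cdot X\,dm\le P(w)\qquad\text{for all }w\in L^1(\T;\C^N),
\end{equation}
and the left side vanishes for $w=z^\nu x$ with $\nu\ge1$ and $x\in\C^N$. Hence the negative Fourier coefficients of $X$ vanish. Its Poisson integral, still called $X$, is holomorphic on $\D$ and obeys the same bound.

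Finally, on $\T$ take $w=aA+bB$ with $a=\overline{A\cdot X-1}$ and $b=\overline{B\cdot X}$. Then $\xi=0$, and \eqref{e:HB} becomes
\[
\int_\T\big(|A\cdot X-1|^2+|B\cdot X|^2\big)\,dm\le0 .
\]
So the bounded holomorphic functions $A\cdot X-1$ and $B\cdot X$ vanish almost everywhere on $\T$, and hence on $\D$.
\end{proof}

\section{Proofs of the theorems}\label{s:end}

Given holomorphic functions $F_j,G_j$ on $\D$, define maps into $\C^{2n}$ by
\begin{equation}\label{e:AB}
A=(F_1,\dots,F_n,-G_1,\dots,-G_n),\qquad B=(\hat G_1,\dots,\hat G_n,\hat F_1,\dots,\hat F_n).
\end{equation}
Write the unknown as $X=(H_1,\dots,H_n,\hat K_1,\dots,\hat K_n)$. After applying the involution $F\mapsto\hat F$ to its second equation, the system \eqref{e:system} says exactly that $A\cdot X=1$ and $B\cdot X=0$.

\begin{proof}[Proof of Theorem~\ref{t:disc}]
Up to sign, the expressions inside the absolute values in \eqref{e:minors} are the $2\times2$ minors of the matrix with rows $A$ and $B$. So \eqref{e:minors} says that $\delta\le|A\wedge B|\le1$. Also $|B(z)|=|A(\bar z)|\le1$. Apply Proposition~\ref{p:two} with $\sigma=\delta$ and $\lambda=1/\delta$.
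\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:quat}]
Write $\mathbb H=\C\oplus\C J$, where $J^2=-1$ and $J\alpha=\bar\alpha J$ for $\alpha\in\C$. Splitting the coefficients of $f(q)=\sum q^\nu c_\nu$ gives a bijection between slice hyperholomorphic functions $f$ on $\B$ and pairs $(F,G)$ of holomorphic functions on $\D$, with $f=F+GJ$ on $\D$. Multiplying the series gives
\begin{equation}\label{e:prod}
(F,G)*(H,K)=(FH-G\hat K,\;FK+G\hat H).
\end{equation}
So for $f_j=(F_j,G_j)$ and $g_j=(H_j,K_j)$, the equation $\sum_j f_j*g_j=1$ is the system \eqref{e:system}.

Let $p=\alpha+\beta J$ be a unit quaternion and let $z\in\D$. By \eqref{e:prod},
\[
p\,f(p^{-1}zp)=\sum_\nu z^\nu p\,c_\nu=(p*f)(z)
=(\alpha F-\beta\hat G)(z)+(\alpha G+\beta\hat F)(z)\,J .
\]
Taking $f=f_j$ and summing the squared moduli, we obtain
\begin{equation}\label{e:sphere}
\sum_j|f_j(p^{-1}zp)|^2=|\alpha A(z)-\beta B(z)|^2 .
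\end{equation}
The hypothesis therefore gives $\delta\le|\alpha A-\beta B|\le1$ whenever $|\alpha|^2+|\beta|^2=1$. In particular, both $|B|$ and $\dist(A,\C B)$ lie in $[\delta,1]$. Their product is $|A\wedge B|$. So Proposition~\ref{p:two} applies with $\sigma=\delta^2$ and $\lambda=1/\delta$. It gives a solution $X$, and hence $g_1,\dots,g_n$, with
\[
|X|\le\frac2\delta+\frac{8e}{\delta^3}\log\frac1\delta .
\]
Every $q\in\B$ has the form $p^{-1}zp$. Applying \eqref{e:sphere} to the $g_j$ in place of the $f_j$, and then the Cauchy--Schwarz inequality, we get
\[
\sum_j|g_j(q)|^2\le\sum_j\big(|H_j|^2+|K_j|^2+|\hat K_j|^2+|\hat H_j|^2\big)(z)=|X(z)|^2+|X(\bar z)|^2 .
\]
This gives the stated bound.
\end{proof}

\section{Remarks}\label{s:rem}

\subsection*{Comparison with $C(\delta,n)$}
Put $s=\log(1/\delta)$. The bounds in Theorems~\ref{t:disc} and~\ref{t:quat} are both at most
\[
\delta^{-3}(3+31s)<6\delta^{-3}(1+4s+8s^2)\le6\delta^{-7}\le\sum_{i=1}^6\delta^{-2i}=C(\delta,1)\le C(\delta,n).
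\]
So the estimates of \cite{CPSW} hold with implied constant $1$.

\subsection*{Countably many generators}
The same proof and bounds apply when $n=\infty$, with $\ell^2$ in place of $\C^N$. A bounded map into $\ell^2$ with holomorphic coordinates is holomorphic, Section~\ref{s:point} is valid in any Hilbert space, and $L^1(\T;\ell^2)^*=L^\infty(\T;\ell^2)$. Montel's theorem, applied to each coordinate, gives pointwise weak convergence, which preserves the equations and the bound.

\subsection*{The classical theorems}
Let $A_1,\dots,A_d:\D\to\C^N$ be holomorphic, with Gram matrix between $\delta^2I$ and $I$. In Section~\ref{s:two}, take $A=A_1$ and $B=A_2\wedge\dots\wedge A_d$ (with $B=1$ if $d=1$). Take $\sigma=\delta^d$ and $\lambda=1/\delta$, and decompose $w=aA_1+\sum_{i\ge2}b_iA_i+\xi$ with $\xi$ orthogonal to every $A_i$. The same proof, with $b_i=\overline{A_i\cdot X}$ at the end, gives a holomorphic $X$ with
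\[
A_1\cdot X=1,\qquad A_i\cdot X=0\quad(i\ge2),\qquad |X|\le\frac2\delta+\frac{4ed}{\delta^{d+1}}\log\frac1\delta .
\]
Thus the argument also proves Carleson's theorem ($d=1$) and, one column at a time, the matrix corona theorem.

\end{document}
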